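# Exact Wasserstein asymptotics for weighted empirical measures of diffusions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a reversible diffusion on a closed $d$-dimensional manifold with invariant measure $\mu$, and let $\mu_t^{(\alpha)}=\alpha t^{-\alpha}\int_0^t s^{\alpha-1}\delta_{X_s}\,ds$. The exact asymptotics of $\mathbb E\,W_2^2(\mu_t^{(\alpha)},\mu)$ were known for $d\le3$, $\alpha>(d-2)^+/4$, and for $d=4$, $\alpha=1$. We determine them for all remaining pairs $(d,\alpha)$. For $\alpha=1$ and $d\ge5$ this proves, for the quadratic cost, conjectures of Mariani–Trevisan and Trevisan–Wang–Zhu.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d$, with distance $\rho$. Let $V\in C^2(M)$ be such that $\mu=e^Vdx$ is a probability measure, and let $X$ be the diffusion generated by $L=\Delta+\nabla V\cdot\nabla$. For $\alpha>0$ put
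$$\mu_t^{(\alpha)}=\frac{\alpha}{t^\alpha}\int_0^t s^{\alpha-1}\delta_{X_s}\,ds .$$

### Previous results

* For $\alpha=1$, Wang and Zhu [WZ] found the limit of $t\,\mathbb EW_2^2$ when $d\le3$, and the order $t^{-2/(d-2)}$ when $d\ge5$. See [WWZ] for rates in $W_p$.
* Zhu [Z, Theorem 1] found the exact asymptotics for $d\le3$ and $\alpha>(d-2)^+/4$. In the other cases [Z] gives upper bounds, and also a lower bound when $d=4$, $\alpha>1/2$.
* For $d=4$ and $\alpha=1$, Trevisan, Wang and Zhu [TWZ] proved $\mathbb EW_2^2\sim\frac{\operatorname{vol}M}{8\pi^2}\frac{\log t}{t}$. They conjectured that a renormalized limit exists in every dimension.
* For $d\ge5$, $\alpha=1$ and Brownian motion on the flat torus, Mariani and Trevisan [MT] bounded $\limsup t^{2/(d-2)}\mathbb EW_2^2$ by a constant defined through Brownian interlacements. They asked whether the limit exists and equals this constant. They also conjectured an extension of their bound to weighted manifolds [MT, §1.3, Questions 1 and 2].

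To my knowledge, the existence of a renormalized limit was not known for any $d\ge5$.

### New results

From now on $d\ge3$. Put
$$\theta=\frac2{d-2},\qquad \alpha_d=\min\Big\{\frac{d-2}4,\frac2d\Big\}.$$

**Theorem 1.** *In each case below, uniformly in the initial law $\nu$,*
$$\lim_{t\to\infty}\mathsf R(t)^{-1}\,\mathbb E^\nu W_2^2(\mu_t^{(\alpha)},\mu)=\int_M\mathsf L\,d\nu .$$

| | range | $\mathsf R(t)$ | $\mathsf L(x)$ |
|---|---|---|---|
| (i) | $d\ge3,\ \alpha<\alpha_d$ | $t^{-\frac{\alpha(d+2)}{d-2\alpha}}$ | $\kappa_{d,\alpha}\exp\big(-\frac{2(1+\alpha)}{d-2\alpha}V(x)\big)$ |
| (ii) | $d=3,\ \alpha=\frac14$ | $t^{-1/2}\log t$ | $\frac{\Gamma(1/4)}{160\pi\,\Gamma(3/4)}\,e^{-V(x)}$ |
| (iii) | $d=4,\ \alpha=\frac12$ | $t^{-1}\log^2t$ | $\frac{9\operatorname{vol}M+e^{-V(x)}}{384\pi^2}$ |
| (iv) | $d=4,\ \alpha>\frac12$ | $t^{-1}\log t$ | $\frac{\alpha^2}{2\alpha-1}\,\frac{\operatorname{vol}M}{8\pi^2}$ |
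| (v) | $d\ge5,\ \alpha=\frac2d$ | $t^{-\theta}\log t$ | $\gamma_d\,\alpha^{1+\theta}\big(\mu(e^{-\theta V})+\frac{4}{d^2-4}e^{-\theta V(x)}\big)$ |
| (vi) | $d\ge5,\ \alpha>\frac2d$ | $t^{-\theta}$ | $\mathfrak c_d(\alpha u^{\alpha-1})\,\mu(e^{-\theta V})$ |

*The constants $\mathfrak c_d$, $\kappa_{d,\alpha}$ and $\gamma_d$ are defined in (4.2) and (5.2). They lie in $(0,\infty)$ and do not depend on $M$ or $V$.*

Together with [Z, Theorem 1], this covers every $d\ge1$ and every $\alpha>0$. For $\alpha<\alpha_d$, the upper bounds in [Z] are $t^{-4\alpha/(3-4\alpha)}$, $t^{-\alpha/(1-\alpha)}\log t$ and $t^{-4\alpha/(d-2)}$ for $d=3$, $d=4$ and $d\ge5$ respectively. The true rate (i) is smaller by a power of $t$. For $d\ge5$ the transition occurs at $\alpha=2/d$, whereas the bounds of [Z] change at $1/2$.

Case (vi) is a special case of the following theorem.

**Theorem 2.** *Let $d\ge5$, let $\omega\in L^{d/(d-2)}(0,1)$ be a probability density, and let $\mu_t^\omega=t^{-1}\int_0^t\omega(s/t)\delta_{X_s}ds$. Then, uniformly in $\nu$,*
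$$\lim_{t\to\infty}t^{2/(d-2)}\,\mathbb E^\nu W_2^2(\mu_t^\omega,\mu)=\mathfrak c_d(\omega)\int_Me^{\frac{d-4}{d-2}V}dx,\qquad 0<\mathfrak c_d(\omega)<\infty .$$

Proposition 7 identifies $\mathfrak c_d(1)$ with the interlacement constant of [MT], normalized for the generator $\Delta$. So both questions of [MT] have a positive answer for $W_2$ on closed manifolds. We do not treat $W_p$ for $p\ne2$. The three constants are given by variational formulas, not in closed form.

### Methods and credit

There are two main tools. The first is a deterministic inequality comparing $W_2^2$ with the cost for $\rho^2\wedge\lambda$, which is a local quantity (Proposition 4). It plays the role that the equality of boundary constants [HGT] plays for i.i.d. points; see [HW, X] for recent work on that problem. The second is a description of the transport of a small excess mass as a chain of successive displacements (Section 5).

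Cases (ii)–(iv) follow the PDE method of [AST], with the refined smoothing estimate of [AG], as in [Z, TWZ]. Our smoothing time varies along the path. A variable smoothing time also appears in [WW].

## 2. Preliminaries

The constants $C,c>0$ depend only on $M$, $V$ and $\alpha$, unless a subscript indicates otherwise. Since $\mathbb E^\nu=\int\mathbb E^x\,\nu(dx)$, it suffices to prove convergence uniformly in a deterministic starting point $x$. Equivalently, we may work along convergent families of starting points. We write $\mathbb E$ for $\mathbb E^x$.

Let $P_s$ be the semigroup and $p_s$ its kernel with respect to $\mu$. For a measure $\xi$, $P_s\xi$ denotes the density $\int p_s(x,\cdot)\,\xi(dx)$. Norms refer to $\mu$, and $\|f\|_{-1}=\sup\{\mu(fg):\|\nabla g\|_2\le1\}$. On $\mathbb R^d$, $\mathcal L$ is Lebesgue measure, $D_b$ is push-forward by $x\mapsto bx$, and $\beta$ is Brownian motion with generator $\Delta$ started at $0$.

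We use the following standard facts; see [BGL, H].

**(H1)** $|p_s(x,y)-1|\le C(s+\rho(x,y)^2)^{-d/2}e^{-cs}$ for all $s>0$.

**(H2)** As $\varepsilon\to0$, uniformly in $z\in M$,
$$\varepsilon^de^{V(z)}p_{\varepsilon^2s}(\exp_z\varepsilon x,\exp_z\varepsilon y)\to(4\pi s)^{-d/2}e^{-|x-y|^2/4s}.$$

**(H3)** If $s\le1$, $\rho(y,z)^2\le As$ and $k\in\{0,1,2\}$, then
$$|\nabla_z^kp_s(z,x)|\le C_As^{-k/2}p_{2s}(y,x).$$
This combines the interior Schauder estimate with the parabolic Harnack inequality. Also $|\nabla P_sg|\le CP_s|\nabla g|$ for $s\le1$, and $\|\sup_sP_s|f|\|_2\le C\|f\|_2$ (Stein's maximal inequality).

**(H4)** $\mathbb E^z\sup_{u\le s}\rho(z,X_u)^k\le C_ks^{k/2}$. Under $\mathbb P^z$, the process $r^{-1/2}\exp_z^{-1}X_{r\,\cdot}$ converges in law to $\beta$ as $r\to0$, uniformly in $z$.

For finite measures of equal mass, $W_2^2$ denotes the minimal total cost. It is subadditive under sums of pairs of measures. For nonnegative $f_0,f_1\in L^2(\mu)$ of equal mass we have [AST, Le; see Z, Lemma 6]
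$$W_2(f_0\mu,f_1\mu)\le\min\Big\{\frac2{\sqrt{\inf f_0}},\frac1{\sqrt{\inf(f_0\wedge f_1)}}\Big\}\|f_0-f_1\|_{-1}.\tag{2.1}$$

Let $(\lambda_i,\phi_i)$ be the nontrivial eigenpairs of $-L$, and put
$$h_a(z)=\sum_i\lambda_i^{-1}e^{-\lambda_ia}\phi_i(z)^2=\int_a^\infty(p_s(z,z)-1)\,ds .$$
This is decreasing in $a$. By (H1) and (H2),
$$0\le h_a\le Ca^{1-d/2}e^{-ca},\qquad a^{d/2-1}h_a\to\theta(4\pi)^{-d/2}e^{-V}\ \text{ uniformly as }a\to0.\tag{2.2}$$

For deterministic functions $w\ge0$ and $r>0$ on $[0,t]$, define
$$\sigma_w=\int w(s)\delta_{X_s}ds,\qquad f_{w,r}=\int w(s)\,p_{r(s)}(X_s,\cdot)\,ds,$$
$$\mathcal D(w,r)=\iint_{u<v}w(u)w(v)\big(v-u+r(u)+r(v)\big)^{1-d/2}du\,dv.$$
The values of $r$ on $\{w=0\}$ play no role.

**Lemma 3.** *Let $\bar w=\int w<\infty$. Then*
$$W_2^2(\sigma_w,f_{w,r}\mu)\le C\int wr,\qquad \mathbb E\|f_{w,r}-\bar w\|_2^2\le C\int w^2r^{1-d/2},\tag{2.3}$$
$$\mathbb E\|f_{w,r}-\bar w\|_{-1}^2=2\iint_{u<v}w(u)w(v)\,P_uh_{v-u+r(u)+r(v)}(x)\,du\,dv\le C\mathcal D(w,r),\tag{2.4}$$
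$$\mathcal D(w,r)\le C\int w^2r^{2-d/2}\qquad\text{if }d\ge5.\tag{2.5}$$
*Suppose that $\bar w=1$ and that $J\subset[0,t]$ has weight $m=\int_Jw\le\frac12$. Put $Z_J=W_2(\sigma_{w1_J}+(1-m)\mu,\mu)$. Then*
$$\mathbb E\,|W_2(\sigma_w,\mu)-Z_J|^2\le C\int_{J^c}wr+C\mathcal D(w1_{J^c},r).\tag{2.6}$$

*Proof.* The first bound in (2.3) follows from (H4). For $u<v$ we have
$$\mathbb E[\phi_i(X_u)\phi_i(X_v)]=e^{-\lambda_i(v-u)}P_u\phi_i^2(x).$$
Expanding in eigenfunctions gives (2.4). It also gives the same identity for the $L^2$ norm, with $p_a(z,z)-1\le Ca^{-d/2}$ in place of $h_a(z)$. The second bound in (2.3), and (2.5), follow by using $2w(u)w(v)\le w(u)^2+w(v)^2$ and integrating out one variable.

Finally, $|W_2(\sigma_w,\mu)-Z_J|\le W_2(\sigma_{w1_{J^c}},(1-m)\mu)$. Apply (2.3), (2.1) and (2.4) to the weight $w1_{J^c}$. ∎

## 3. A truncation inequality

For a probability measure $\xi$ on $M$, let $\mathcal T_\lambda(\xi)=\min_\pi\int(\rho^2\wedge\lambda)\,d\pi$, where $\pi$ ranges over couplings of $\xi$ and $\mu$. Fix $r_0\le\frac12$ smaller than the squared injectivity radius.

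**Proposition 4.** *For every $\xi$ and $0<\lambda\le r\le r_0$, writing $\mathcal T_\lambda=\mathcal T_\lambda(\xi)$,*
$$W_2(\xi,\mu)\le\sqrt{\mathcal T_\lambda}+C\Big(\|P_r\xi-1\|_{-1}+\sqrt{\tfrac r\lambda(\mathcal T_\lambda-\mathcal T_{\lambda/2})}+\sqrt{\tfrac\lambda r\mathcal T_\lambda}\Big).$$

*Proof.* Let $\pi(dx,dy)$ be optimal. Let $\pi'$ and $\pi''$ be its restrictions to $\{\rho^2<\lambda\}$ and $\{\rho^2\ge\lambda\}$. Write the marginals of $\pi''$ as $\xi''$ and $\eta\mu$, where $0\le\eta\le1$, and let $\delta$ be their mass. Using $\pi$ as a competitor for $\mathcal T_{\lambda/2}$ gives
$$\lambda\delta\le2(\mathcal T_\lambda-\mathcal T_{\lambda/2}).\tag{3.1}$$

Take Kantorovich potentials with $\phi(x)+\psi(y)\le\rho(x,y)^2\wedge\lambda$, with equality $\pi$-a.e., and with $\psi=\min_x\{\rho(x,\cdot)^2\wedge\lambda-\phi(x)\}$. Then $\psi$ is Lipschitz, and after adding a constant $0\le\psi\le\lambda$. For $\pi$-a.e. $(x,y)$, $\psi$ is differentiable at $y$. There are two cases.

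* If $\rho(x,y)^2<\lambda$, then $y$ minimizes $\rho(x,\cdot)^2-\psi$, so $\nabla\psi(y)=-2\exp_y^{-1}x$.
* If $\rho(x,y)^2\ge\lambda$, then $y$ maximizes $\psi$, so $\nabla\psi(y)=0$.

Taylor's formula along geodesics therefore gives, for $\zeta\in C^2(M)$,
$$\Big|(\xi-\mu)(\zeta)-(\xi''-\eta\mu)(\zeta)+\tfrac12\mu(\nabla\psi\cdot\nabla\zeta)\Big|\le\int\rho(x,y)^2H_\zeta(y)\,d\pi',\tag{3.2}$$
where $H_\zeta(y)=\sup_{B(y,\sqrt r)}|\nabla^2\zeta|$. Put $D=\|P_r\xi-1\|_{-1}$ and $Y=\|\nabla P_r\psi\|_2$. We use (3.2) twice.

First take $\zeta=P_{2r}\psi$. By (H3), $H_\zeta\le C\lambda/r$. Hence $\frac12Y^2\le DY+\lambda\delta+C\frac\lambda r\mathcal T_\lambda$, and so
$$Y\le C\Big(D+\sqrt{\lambda\delta}+\sqrt{\tfrac\lambda r\mathcal T_\lambda}\Big).\tag{3.3}$$

Next take $\zeta=P_rg$ with $\|\nabla g\|_2\le1$. By (H3),
$$H_\zeta(y)\le Cr^{-1}\int p_{2r}(y,z)\,|g(z)-g(y)|\,\mu(dz).$$
Moreover,
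$$\iint p_{2r}(y,z)(g(z)-g(y))^2\,\mu(dy)\mu(dz)=2\mu\big(g\,(g-P_{2r}g)\big)\le4r .$$
Thus $\|H_\zeta\|_2\le Cr^{-1/2}$. Since $\rho^2\le\sqrt\lambda\,\rho$ holds $\pi'$-a.e., Cauchy–Schwarz bounds the right side of (3.2) by $C\sqrt{\lambda\mathcal T_\lambda/r}$. Taking the supremum over $g$,
$$\|P_r\xi''-P_r\eta\|_{-1}\le D+\tfrac12Y+C\sqrt{\tfrac\lambda r\mathcal T_\lambda}.\tag{3.4}$$

Now transport in three steps:
$$\xi\ \longrightarrow\ (1-\eta)\mu+\xi''\ \longrightarrow\ (1-\eta+P_r\xi'')\mu\ \longrightarrow\ \mu .$$
The first step has $W_2$-length at most $\sqrt{\mathcal T_\lambda}$, using $\pi'$. The second has length at most $C\sqrt{r\delta}$, by (H4). The third has length at most $2\|P_r\xi''-\eta\|_{-1}$, by (2.1). The spectral theorem gives
$$\|\eta-P_r\eta\|_{-1}^2\le r\|\eta\|_2^2\le r\delta.$$
Combining this with (3.1), (3.3) and (3.4) proves the claim. ∎

**Corollary 5.** *Let $\xi_\varepsilon$ be random probability measures on $M$, with $\varepsilon\to0$. Assume:*

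*(a) For each $\Lambda>0$, $\varepsilon^{-2}\mathbb E\,\mathcal T_{\Lambda\varepsilon^2}(\xi_\varepsilon)\to\ell(\Lambda)$, and $\ell_\infty=\sup_\Lambda\ell(\Lambda)<\infty$.*

*(b) For each $\delta>0$ there are random probability measures $\xi'_\varepsilon$ with $\mathbb EW_2^2(\xi_\varepsilon,\xi'_\varepsilon)\le\delta^2\varepsilon^2$ and*
$$\lim_{\Lambda\to\infty}\limsup_{\varepsilon\to0}\varepsilon^{-2}\mathbb E\|P_{\Lambda\varepsilon^2}\xi'_\varepsilon-1\|_{-1}^2=0.$$

*Then $\varepsilon^{-2}\mathbb EW_2^2(\xi_\varepsilon,\mu)\to\ell_\infty$.*

*Proof.* The lower bound follows from $W_2^2\ge\mathcal T_\lambda$.

For the upper bound, note that $\sqrt{\mathcal T_\lambda}$ is the Wasserstein distance to $\mu$ for the metric $\rho\wedge\sqrt\lambda$. It is therefore 1-Lipschitz for $W_2$. Apply Proposition 4 to $\xi'_\varepsilon$ with $\lambda=\Lambda\varepsilon^2$ and $r=A\lambda$, and take $L^2(\mathbb P)$ norms. Let $\varepsilon\to0$ and then $\Lambda\to\infty$. Since $\ell$ is nondecreasing, with $l_\pm=(\sqrt{\ell_\infty}\pm\delta)_+$ we obtain
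$$\limsup_{\varepsilon\to0}\varepsilon^{-1}\big(\mathbb EW_2^2(\xi_\varepsilon,\mu)\big)^{1/2}\le\delta+l_++C\sqrt{A(l_+^2-l_-^2)}+Cl_+/\sqrt A .$$
Let $\delta\to0$ and then $A\to\infty$. ∎

## 4. Proof of Theorem 2

In this section $d\ge5$ and $\varepsilon=t^{-1/(d-2)}$.

### 4.1 The local limit

Let $G$ be the Green function of $-\Delta$ on $\mathbb R^d$. For bounded compactly supported $F$ put
$$Q_k(F)=\int F(x_1)G(x_1,x_2)F(x_2)\cdots G(x_{k-1},x_k)F(x_k)\,dx_1\cdots dx_k .$$

Brownian interlacements [Sz, §2] form a Poisson process of doubly infinite paths with labels $u_i>0$. The intensity is the product of a measure on paths and Lebesgue measure on labels. Let $\ell_i$ be the occupation measure of the $i$-th path. Rescale time and labels so that the paths have generator $\Delta$ and $\sum_{u_i<a}\ell_i$ has mean $a\mathcal L$. Sznitman's formula then reads
$$\log\mathbb E\exp\sum_{u_i<a}\ell_i(F)=a\sum_{k\ge1}Q_k(F)\qquad\text{if }\|G|F|\|_\infty<1.$$

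Define $\Xi_a=\sum_{u_i<a}\omega(u_i/a)\,\ell_i$. Its mean is $a\mathcal L$. For bounded $\omega$ and small $F$, Campbell's formula gives
$$\log\mathbb Ee^{\Xi_a(F)}=a\sum_{k\ge1}Q_k(F)\int_0^1\omega^k.\tag{4.1}$$
Hence the law of $\Xi_a$ is invariant under isometries, and $\Xi_a$ has the law of $ab^dD_b\Xi_1$ with $b=a^{-1/(d-2)}$. Both facts extend to $\omega\in L^1$ by approximation.

**Lemma 6.** *Let $\omega\in C_c(0,1)$, $z\in M$, $a=e^{V(z)}$, and let $\iota=\varepsilon^{-1}\exp_z^{-1}$ near $z$. Then $\xi^z:=\varepsilon^{-d}\iota_\#\mu_t^\omega$ converges in law to $\Xi_a$ for the vague topology, along any family of starting points.*

*Proof.* Let $F\in C_c(\mathbb R^d)$. With $v_0=0$ and $y_0=x$,
$$\mathbb E\,\xi^z(F)^n=n!\,\varepsilon^{-2n}\int_{v_1<\dots<v_n}\int_{M^n}\prod_{i=1}^n\omega(v_i/t)F(\iota y_i)\,p_{v_i-v_{i-1}}(y_{i-1},y_i)\,\mu(dy_i)\,dv_i .$$
Since $\omega$ vanishes near $0$, the first heat kernel equals $1+o(1)$ uniformly. Write each other kernel as $1+(p-1)$ and expand. Each resulting term splits $\{1,\dots,n\}$ into consecutive blocks, of sizes $k_1,\dots,k_j$ say. Neighbouring indices within a block are joined by a factor $p-1$.

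Substitute $y_i=\exp_z\varepsilon x_i$, and change the time variables as follows.

* For the first index of a block put $v_i=tu$. Then $\varepsilon^{-2}\mu(dy_i)\,dv_i=(a+o(1))\,dx_i\,du$.
* For any other index put $v_i-v_{i-1}=\varepsilon^2s$. By (H2), $\varepsilon^{-2}(p-1)\,\mu(dy_i)\,dv_i$ tends to $(4\pi s)^{-d/2}e^{-|x_i-x_{i-1}|^2/4s}\,dx_i\,ds$. By (H1), its density is dominated by $C(s+|x_i-x_{i-1}|^2)^{-d/2}$, which is integrable over $s>0$ and bounded $x_i$.

By dominated convergence the term tends to
$$n!\int_{u_1<\dots<u_j}\prod_{l=1}^ja\,\omega(u_l)^{k_l}Q_{k_l}(F)\,du_l.$$
Summing over the terms and symmetrizing in $u$,
$$\mathbb E\,\xi^z(F)^n\to n!\sum_j\frac1{j!}\sum_{k_1+\dots+k_j=n}\ \prod_{l=1}^j\Big(aQ_{k_l}(F)\int_0^1\omega^{k_l}\Big).$$
By (4.1) this is $\mathbb E\,\Xi_a(F)^n$. The variable $\Xi_a(F)$ has an exponential moment, so $\xi^z(F)\to\Xi_a(F)$ in law. Convergence for every $F$ is convergence in law of the random measures. ∎

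### 4.2 The truncated cost is local

For finite measures $\sigma,\tau$ on a compact metric space, put
$$\mathcal G_\lambda(\sigma,\tau)=\max\Big\{\int(\lambda-\rho^2)_+\,d\pi:\ \pi\text{ has marginals}\le\sigma\text{ and}\le\tau\Big\}.$$
Then $\mathcal T_\lambda(\xi)=\lambda-\mathcal G_\lambda(\xi,\mu)$.

By duality, $\mathcal G_\lambda(\sigma,\tau)$ is the minimum of $\sigma(\phi)+\tau(\psi)$ over $2\sqrt\lambda$-Lipschitz functions $\phi,\psi$ with values in $[0,\lambda]$ and $\phi(x)+\psi(y)\ge(\lambda-\rho(x,y)^2)_+$. So $\mathcal G_\lambda$ is weakly continuous, and it is $\lambda$-Lipschitz in total variation.

Let $B_R$ be the Euclidean ball of radius $R$, and put
$$\mathsf G(a,\Lambda,R)=\mathbb E\,\mathcal G_\Lambda(\Xi_a|_{B_R},a\mathcal L|_{B_R}).$$
We shall see that the following limits exist:
$$e(\Lambda)=\Lambda-\lim_{R\to\infty}\frac{\mathsf G(1,\Lambda,R)}{|B_R|},\qquad \mathfrak c_d(\omega)=\lim_{\Lambda\to\infty}e(\Lambda).\tag{4.2}$$

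Take $\lambda=\Lambda\varepsilon^2$, $R>\sqrt\Lambda$ and $U_z=B(z,R\varepsilon)$. For every $\xi$,
$$\min_y\operatorname{vol}B(y,R\varepsilon-\sqrt\lambda)\cdot\mathcal G_\lambda(\xi,\mu)\le\int_M\mathcal G_\lambda(\xi|_{U_z},\mu|_{U_z})\,dz\le\max_y\operatorname{vol}B(y,R\varepsilon)\cdot\mathcal G_\lambda(\xi,\mu).$$
For the left inequality, restrict an optimal $\pi$ to each $U_z\times U_z$. For the right one, use one optimal dual pair in every $U_z$.

Normal coordinates are asymptotically isometric. Hence, with a deterministic error,
$$\varepsilon^{-d-2}\mathcal G_\lambda(\mu_t^\omega|_{U_z},\mu|_{U_z})=\mathcal G_\Lambda(\xi^z|_{B_R},e^{V(z)}\mathcal L|_{B_R})+o(1).$$
This quantity is bounded, and $\Xi_a(\partial B_R)=0$ a.s. So for $\omega\in C_c(0,1)$, Lemma 6 and dominated convergence give
$$\int_M\frac{\mathsf G(e^{V},\Lambda,R)}{|B_R|}\,dz\le\liminf_{t\to\infty}\frac{\mathbb E\mathcal G_\lambda(\mu_t^\omega,\mu)}{\varepsilon^2}\le\limsup_{t\to\infty}\frac{\mathbb E\mathcal G_\lambda(\mu_t^\omega,\mu)}{\varepsilon^2}\le\int_M\frac{\mathsf G(e^{V},\Lambda,R)}{|B_{R-\sqrt\Lambda}|}\,dz.\tag{4.3}$$
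All four terms are Lipschitz in $\omega\in L^1$. Therefore (4.3) holds for every probability density $\omega$.

Apply (4.3) on the unit flat torus with $V=0$. The middle terms do not depend on $R$, so the limit defining $e(\Lambda)$ exists. Scaling gives
$$\mathsf G(a,\Lambda,R)=ab^{d+2}\,\mathsf G(1,\Lambda/b^2,R/b),\qquad b^2=a^{-\theta}.$$
Letting $R\to\infty$ in (4.3) on a general $M$, we obtain
$$\lim_{t\to\infty}\varepsilon^{-2}\mathbb E\,\mathcal T_{\Lambda\varepsilon^2}(\mu_t^\omega)=\int_Me^{-\theta V}\,e(\Lambda e^{\theta V})\,d\mu.\tag{4.4}$$

### 4.3 Conclusion

Put $w=\omega(\cdot/t)/t$. By (2.5), and (2.6) with $J=\emptyset$ and $r=w^\theta$,
$$\mathbb EW_2^2(\mu_t^\omega,\mu)\le C\int w^{1+\theta}=C\varepsilon^2\int_0^1\omega^{1+\theta}.$$
Thus (4.4) on the torus shows that $e(\Lambda)$ is nondecreasing and bounded. So condition (a) of Corollary 5 holds, with $\ell_\infty=\mathfrak c_d(\omega)\,\mu(e^{-\theta V})$.

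For condition (b), take $\xi'_\varepsilon=f_{w,kw^\theta}\,\mu$ with $k>0$ small. By (2.3), $W_2^2(\mu_t^\omega,\xi'_\varepsilon)\le Ck\varepsilon^2\int\omega^{1+\theta}$. By (2.4) and (2.5),
$$\varepsilon^{-2}\mathbb E\|P_{\Lambda\varepsilon^2}\xi'_\varepsilon-1\|_{-1}^2\le C\int_0^1\omega^2(\Lambda+k\omega^\theta)^{2-d/2}.$$
The integrand is at most $k^{2-d/2}\omega^{1+\theta}$, so the integral tends to $0$ as $\Lambda\to\infty$. Corollary 5 now gives the limit in Theorem 2.

Positivity follows by discretization, as in [WZ]. Rounding times to a grid of $n$ points costs at most $Ct/n$ in expectation. Any probability measure on $n$ points is at $W_2$-distance at least $cn^{-1/d}$ from $\mu$. With $n=\lceil A\varepsilon^{-d}\rceil$ we get
$$\big(\mathbb EW_2^2(\mu_t^\omega,\mu)\big)^{1/2}\ge(cA^{-1/d}-CA^{-1/2})\,\varepsilon,$$
and the coefficient is positive for large $A$.

This proves Theorem 2. Case (vi) follows, since $u^{\alpha-1}\in L^{1+\theta}(0,1)$ exactly when $\alpha>2/d$. ∎

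The constant of [MT] is the cost per unit volume of transporting the interlacement occupation measure to the uniform measure in a large cube. It agrees with ours.

**Proposition 7.** *Let $\omega=1$, $\square=[0,R]^d$ and $k_R=\Xi_1(\square)/R^d$. Then*
$$\lim_{R\to\infty}R^{-d}\,\mathbb EW_2^2(\Xi_1|_\square,k_R\mathcal L|_\square)=\mathfrak c_d(1).$$

*Proof.* By (4.1), $\operatorname{Var}k_R=CR^{2-d}$. The normalized cost is at most $dR^2k_R$. So the event $\mathcal B=\{|k_R-1|>R^{-1/4}\}$ contributes $O(R^{9/2-d})=o(1)$.

Put $\varepsilon=1/(2R)$. Off $\mathcal B$, let $\xi_\varepsilon$ be the even reflection of $k_R^{-1}\varepsilon^dD_\varepsilon(\Xi_1|_\square)$ from $[0,\frac12]^d$ to the unit torus. On $\mathcal B$, let $\xi_\varepsilon$ be the uniform measure. Couplings on the cube can be reflected to the torus, and the folding map is 1-Lipschitz. So off $\mathcal B$ the normalized cost equals $k_R\,\varepsilon^{-2}W_2^2(\xi_\varepsilon,\mathcal L)$.

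At every $z$ off the reflecting hyperplanes, the blow-up of $\xi_\varepsilon$ converges in law to $\Xi_1$. Hence §4.2 gives condition (a) of Corollary 5 with $\ell=e$.

Let $(\lambda_j',\varphi_j)$ be the nontrivial normalized Neumann eigenpairs of $\square$, with $\varphi_j$ extended by zero. Then
$$\mathbb E\,\Xi_1(\varphi_j)^2=2Q_2(\varphi_j)=2\sup_g\frac{(\int\varphi_jg)^2}{\int_{\mathbb R^d}|\nabla g|^2}\le\frac2{\lambda_j'}.$$
Therefore
$$\limsup_{\varepsilon\to0}\varepsilon^{-2}\mathbb E\|P_{\Lambda\varepsilon^2}\xi_\varepsilon-1\|_{-1}^2\le C\limsup_{R\to\infty}R^{-d}\sum_j(\lambda_j')^{-2}e^{-2\Lambda\lambda_j'}\le C\Lambda^{2-d/2}.$$
So (b) holds with $\xi'_\varepsilon=\xi_\varepsilon$, and Corollary 5 applies. ∎

## 5. Chains, and the proof of case (i)

From now on $w(s)=\alpha t^{-\alpha}s^{\alpha-1}$, so that $\mu_t^{(\alpha)}=\sigma_w$. For $\alpha<1$ put
$$s_*=t^{-2\alpha/(d-2\alpha)},\qquad r(s)=w(s\vee s_*)^\theta .$$
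Then
$$w(s_*u)=\alpha s_*^{d/2-1}u^{\alpha-1},\qquad r(s_*u)=\alpha^\theta s_*(u\vee1)^{-(1-\alpha)\theta}.\tag{5.1}$$
Substituting (5.1) gives the following bound on the initial layer.

**(I)** If $\alpha<\min\{1,d/2-1\}$, the times $s\le s_*$ contribute $O(s_*^{1+d/2})$ to $\int wr$. The region $u\le s_*$ contributes $O(s_*^{1+d/2})$ to $\mathcal D(w,r)$.

### 5.1 Chains

Work on $M$ or on $\mathbb R^d$, and let $\sigma$ be a finite measure of mass $|\sigma|$. An *$N$-chain for $\sigma$ with capacity $\mathfrak m$* is a measure $\Pi$ on paths $(x_0,\dots,x_N)$ whose marginals satisfy
$$\Pi_0=\sigma,\qquad\Pi_1+\dots+\Pi_N\le\mathfrak m .$$
The energy of a path is $\mathsf e=\sum_{n=1}^N\rho(x_{n-1},x_n)^2$. Let $\mathcal C_N(\sigma;\mathfrak m)=\inf_\Pi\int\mathsf e\,d\Pi$.

This cost is nondecreasing in $N$ and nonincreasing in $\mathfrak m$. It is superadditive in $\sigma$, because a chain for a sum splits into chains for the summands.

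Put $\mathcal O_T^\alpha=\int_0^T\alpha u^{\alpha-1}\delta_{\beta_u}du$ and $\Psi_\alpha(N,T)=\mathbb E\,\mathcal C_N(\mathcal O_T^\alpha;\mathcal L)$. Define
$$\kappa_{d,\alpha}=\sup_{N,T}\Psi_\alpha(N,T),\qquad\gamma_d=\sup_{N,T}\frac{\Psi_1(N,T)}T.\tag{5.2}$$
Both are positive, because $\beta[0,T]$ is a compact Lebesgue-null set. Finiteness is proved below.

**Lemma 8.** *Let $\sigma$ be a measure on $M$ of mass $m<1$.*

*(a) $W_2^2(\sigma+(1-m)\mu,\mu)\ge\mathcal C_N((1-m)^N\sigma;\mu)$.*

*(b) Let $\Pi$ be an $N$-chain for $\sigma$ with finite capacity $\mathfrak m$, and let $\tau=\frac1N\sum_{n=1}^N\Pi_n$. Then $\tau\le\mathfrak m/N$ and $W_2^2(\sigma+\mathfrak m,\tau+\mathfrak m)\le\int\mathsf e\,d\Pi$.*

*Proof.* (a) Let $\mathsf k$ be the Markov kernel of an optimal coupling. Then $\mu=\sigma\mathsf k+(1-m)\mu\mathsf k$. Iterating gives
$$\mu\ge\sum_{n=1}^N(1-m)^{n-1}\sigma\mathsf k^n,\qquad \sigma+(1-m)\mu\ge\sum_{n=0}^{N}(1-m)^n\sigma\mathsf k^n .$$
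Run the Markov chain with kernel $\mathsf k$ from $(1-m)^N\sigma$ for $N$ steps. The first inequality shows that it is an $N$-chain with capacity $\mu$. The second shows that its cost is at most that of the coupling.

(b) Let $\Pi_{n-1,n}$ be the two-point marginals of $\Pi$. The measure $\sum_{n=1}^N\frac{N-n+1}N\Pi_{n-1,n}$ couples $\sigma+\mathfrak m'$ with $\tau+\mathfrak m'$, where $\mathfrak m'=\sum_{n=1}^N\frac{N-n}N\Pi_n\le\mathfrak m$. Leave $\mathfrak m-\mathfrak m'$ in place. ∎

**Lemma 9.** *Fix $N$ and $T$. As $\delta\to0$, let $k_\delta\to1$ and $0\le\omega_\delta\to\alpha u^{\alpha-1}$ in $L^1(0,T)$, where $\alpha\le1$. Put $\sigma_\delta=\delta^{d/2}\int_0^T\omega_\delta(u)\,\delta_{X_{\delta u}}du$. Then, uniformly in $z$ and with $a=e^{V(z)}$,*
$$\delta^{-1-d/2}\,\mathbb E^z\mathcal C_N(\sigma_\delta;k_\delta\mu)\to a^{-\frac{2(1+\alpha)}{d-2\alpha}}\,\Psi_\alpha\big(N,Ta^{\frac2{d-2\alpha}}\big).$$

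*Proof. Confinement.* Suppose that $\mathfrak m(B(y,R))\ge N|\sigma|$ for all $y$. We claim that only paths with $\mathsf e\le R^2$ are needed.

Remove from a chain all paths with $\mathsf e>R^2$. Let $b>0$ be the removed mass, and let $\mathfrak m'$ be the capacity now unused. Then $\mathfrak m'(B(y,R))\ge Nb$ for all $y$. Replace a removed path starting at $y$ by $(y,y',\dots,y')$, where $y'$ is drawn from $\mathfrak m'$ conditioned on $B(y,R)$. The new paths use capacity at most $\mathfrak m'$ and have energy at most $R^2$. This proves the claim. The same construction with no path retained shows $\mathcal C_N(\sigma;\mathfrak m)\le R^2|\sigma|$.

*Continuity.* In $\mathbb R^d$,
$$\mathcal C_N(ab^dD_b\sigma;a\mathcal L)=ab^{d+2}\,\mathcal C_N(\sigma;\mathcal L).\tag{5.3}$$
By gluing at $x_0$ and Minkowski's inequality, $\mathcal C_N(\cdot\,;\mathcal L)^{1/2}$ is 1-Lipschitz for $W_2$ on probability measures. Identity (5.3) reduces every pair $(\sigma,a)$ to that case. So $\mathcal C_N(\sigma;a\mathcal L)$ is jointly continuous in $a>0$ and in $\sigma\ne0$ supported in a fixed ball.

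*Convergence.* Let $z_\delta\to z$. By (H4) and Skorokhod's representation, we may assume that the rescaled paths converge uniformly to $\beta$. The blow-ups of $\sigma_\delta$ then converge weakly to $\mathcal O_T^\alpha$.

By confinement, the relevant chains stay in a bounded set after rescaling, both on $M$ and in $\mathbb R^d$. On that set, the ratio of the rescaled distance to the Euclidean distance tends uniformly to 1. So does the density of the rescaled capacity with respect to $a\mathcal L$. Monotonicity in the capacity and continuity give
$$\delta^{-1-d/2}\mathcal C_N(\sigma_\delta;k_\delta\mu)\to\mathcal C_N(\mathcal O_T^\alpha;a\mathcal L).$$
The left side is bounded by confinement, so the expectations converge.

Finally, $\mathcal O_T^\alpha$ has the law of $b^{2\alpha}D_b\mathcal O^\alpha_{T/b^2}$. Choose $b$ with $ab^d=b^{2\alpha}$ and apply (5.3). ∎

### 5.2 Proof of case (i)

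Let $\alpha<\alpha_d$, $T\ge1$, $J=[0,Ts_*]$ and $\sigma=\sigma_{w1_J}$. The mass of $\sigma$ is $m=T^\alpha s_*^{d/2}\to0$. By (2.6) and (5.1),
$$\mathbb E|W_2(\sigma_w,\mu)-Z_J|^2\le\mathrm{Err}(T)\,s_*^{1+d/2},$$
where
$$\mathrm{Err}(T)=C\int_T^\infty\Big[u^{-(1-\alpha)(1+\theta)}+u^{\alpha-1}\int_u^\infty v^{\alpha-1}\big(v-u+u^{-(1-\alpha)\theta}\big)^{1-d/2}dv\Big]du .$$
The second term in brackets is at most $Cu^{2\alpha-3/2}$ if $d=3$, at most $Cu^{2\alpha-2}\log(2u)$ if $d=4$, and at most $Cu^{-(1-\alpha)(1+\theta)}$ if $d\ge5$. All terms are integrable because $\alpha<\alpha_d$. So $\mathrm{Err}(T)\to0$ as $T\to\infty$.

Take an optimal chain for $\sigma$ with capacity $(1-m)\mu$; one exists by compactness. The measure $\tau$ of Lemma 8(b) has mass $m$ and density at most $1/N$. By the Sobolev inequality,
$$\|\tau-m\|_{-1}^2\le C\|\tau\|_{2d/(d+2)}^2\le Cm^{1+2/d}N^{-1+2/d}.$$
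Lemma 8 and (2.1) therefore give
$$\mathcal C_N((1-m)^N\sigma;\mu)^{1/2}\le Z_J\le\mathcal C_N(\sigma;(1-m)\mu)^{1/2}+C_T\big(s_*^{1+d/2}N^{-1+2/d}\big)^{1/2}.$$

Let the starting points converge to $x$, and let $\Psi$ be the limit in Lemma 9 for $z=x$. Apply that lemma with $\delta=s_*$. Every limit point of $\big(s_*^{-1-d/2}\,\mathbb EW_2^2(\sigma_w,\mu)\big)^{1/2}$ then lies in
$$\Big[\sqrt\Psi-\sqrt{\mathrm{Err}(T)},\ \ \sqrt\Psi+\sqrt{\mathrm{Err}(T)}+C_TN^{-1/2+1/d}\Big].$$
The upper end for one pair $(N,T)$ is finite. The lower end then shows $\kappa_{d,\alpha}<\infty$, because $\Psi_\alpha$ is nondecreasing in both variables. Let $N\to\infty$ and then $T\to\infty$. Since $s_*^{1+d/2}=t^{-\alpha(d+2)/(d-2\alpha)}$, this proves (i). ∎

## 6. Proof of case (v)

Here $d\ge5$, $\alpha=2/d$, $s_*=t^{-4/(d^2-4)}$ and $s_*^{1+d/2}=t^{-\theta}$. For $s\ge s_*$ we have
$$w=r^{d/2-1},\qquad w(s)r(s)=\alpha^{1+\theta}t^{-\theta}/s.$$

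### Blocks and the lower bound

Fix integers $N$ and $T$. Put $u_0=s_*\log t$, $r_i=r(u_i)$ and $u_{i+1}=u_i+Tr_i$. Stop at the first $n$ with $u_n\ge t/\log t$. Define
$$J_i=[u_i,u_{i+1}),\qquad J=[u_0,u_n),\qquad\sigma_i=\sigma_{w1_{J_i}},\qquad m=\int_Jw,\qquad S=\int_Jwr.$$
Then $m\to0$ and $S\asymp t^{-\theta}\log t$. Also $r(s)/s\to0$ uniformly on $J$. So $w$ and $r$ vary by a factor $1+o(1)$ on each block, uniformly in $i$.

By (2.5), (2.6) and (I),
$$\mathbb EW_2^2(\sigma_w,\mu)\le Ct^{-\theta}\log t,\qquad\mathbb E|W_2(\sigma_w,\mu)-Z_J|^2\le Ct^{-\theta}\log\log t.\tag{6.1}$$

The function $P_ue^{-\theta V}$ tends uniformly to $e^{-\theta V}$ as $u\to0$, and to $\mu(e^{-\theta V})$ as $u\to\infty$. Since $Tr_i^{1+d/2}\sim\int_{J_i}wr$,
$$S_x:=\sum_iTr_i^{1+d/2}P_{u_i}e^{-\theta V}(x)\sim\alpha^{1+\theta}\Big(\mu(e^{-\theta V})+\frac{4e^{-\theta V(x)}}{d^2-4}\Big)t^{-\theta}\log t.$$
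It remains to prove that $\mathbb EZ_J^2/S_x\to\gamma_d$.

Apply the Markov property at $u_i$, and Lemma 9 with exponent $1$ and $\delta=r_i$. For any $k,k'\to1$ this gives
$$\sum_i\mathbb E\,\mathcal C_N(k\sigma_i;k'\mu)=\sum_iTr_i^{1+d/2}\,P_{u_i}\Big[e^{-\theta V}\frac{\Psi_1(N,Te^{\theta V})}{Te^{\theta V}}\Big](x)+o(S).\tag{6.2}$$
The function $\Psi_1(N,\cdot)$ is superadditive, so $\Psi_1(N,T)/T$ tends to its supremum over $T$ as $T\to\infty$. Lemma 8(a), superadditivity of $\mathcal C_N$, (6.1) and (6.2) now give the lower bound in (v). The first bound in (6.1) then shows $\gamma_d<\infty$.

### The upper bound

Fix further parameters $A\ge1$ and $1\le K_0\le K\le N$.

*Step 1: combining the chains.* For each $i$ choose an optimal chain for $\sigma_i$ with capacity $(1-m)\mu$. Write it as $\int_{J_i}w(s)\Pi^s\,ds$, where $\Pi^s$ is a probability measure on paths starting at $X_s$. Let $\mathcal C$ be the sum of the costs of these chains. By (6.2),
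$$\mathbb E\,\mathcal C\le(\gamma_d+o(1))S_x\le CS.$$
The bounds below hold pathwise and involve the chains only through $\mathcal C$, so no measurable selection is needed.

Call $s\in J_i$ *bad* if $\rho(X_u,X_s)\le2\sqrt{ANr(u)}$ for some $u\in[u_0,u_i)$. If $s$ is bad, delete all of $\Pi^s$. Otherwise delete from $\Pi^s$ the paths with $\mathsf e>Ar(s)$. Let $\chi(s)$ be the deleted fraction.

A retained path from $X_s$ stays within distance $\sqrt{ANr(s)}$ of $X_s$. Since $r$ is nonincreasing, retained paths from different blocks occupy disjoint sets. So all retained paths together form one chain with capacity $(1-m)\mu$.

*Step 2: little is deleted.* Let $s\in J_i$ with $s\ge u_i+r_i$. Split each block $J_j$, $j<i$, into $T$ intervals $I=[v,v']$ of length $r_j$. If $s$ is bad because of some $u\in I$, then $X_s$ lies in the ball about $X_v$ of radius
$$\sup_{u\in I}\rho(X_v,X_u)+2\sqrt{ANr_j}.$$
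Condition on the path up to time $v'$ and use (H1) and (H4). This event has probability at most $C_{AN}\,r_j^{d/2}\big(1+(s-v')^{-d/2}\big)$.

For large $t$ we have $s-v'\ge r_{j+1}\ge r_j/2$. Summing over the intervals therefore gives
$$\mathbb P(s\text{ is bad})\le C_{AN}\int_{u_0}^{u_i}w(u)\big(1+(s-u)^{-d/2}\big)du\le C_{AN}\Big(m+\Big(\frac{s-u_i}{r_i}\Big)^{1-d/2}\Big).$$
For the last inequality, split the integral at $s/2$ and use $\int_0^sw=sw(s)/\alpha$.

Since $d/2-1>1$, the average of $\mathbb P(s\text{ is bad})$ over $J_i$ is at most $C_{AN}(m+1/T)$. Markov's inequality for the paths of large energy then gives
$$\mathbb E\int_J\chi wr\le\big(C/A+C_{AN}(m+1/T)\big)S.\tag{6.3}$$

*Step 3: the transport.* Apply Lemma 8(b) to the retained chain. We obtain a measure $\tau=\int_J\tau^s\,ds\le\mu/N$. Here $\tau^s$ has mass $(1-\chi(s))w(s)$ and is supported within distance $\sqrt{ANr(s)}$ of $X_s$.

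Smooth the mass deleted at $X_s$ by the heat flow for time $K_0r(s)$, and then apply (2.1). This gives
$$Z_J\le\sqrt{\mathcal C}+C\Big(K_0\int_J\chi wr\Big)^{1/2}+2\|f_{w1_J,K_0r}-m\|_{-1}+2\Theta,\tag{6.4}$$
where
$$\Theta=\sup_{\|\nabla g\|_2\le1}\int_J\int\big(g(y)-P_{K_0r(s)}g(X_s)\big)\,\tau^s(dy)\,ds .$$
By (2.4) and (2.5), the third term of (6.4) has mean square at most $CK_0^{2-d/2}S$.

*Step 4: the bound on $\Theta$.* We may take $g$ smooth. Integration by parts and (H3) give $|\partial_bP_bg|\le Cb^{-1/2}P_{2b}|\nabla g|$ for $b\le1$. Put $g^*=\sup_bP_b|\nabla g|$, so that $\|g^*\|_2\le C$. Write $r=r(s)$, and let $\rho(y,X_s)^2\le ANr$. Using (H3) again for the second line,
$$\begin{aligned}|g(y)-P_{Kr}g(y)|&\le C\sqrt{Kr}\,g^*(y),\\ |P_{Kr}g(y)-P_{Kr}g(X_s)|&\le C_{AN/K}\sqrt{Kr}\,P_{2Kr}|\nabla g|(X_s),\\ |P_{Kr}g(X_s)-P_{K_0r}g(X_s)|&\le C\int_{K_0}^K\sqrt{kr}\,P_{2kr}|\nabla g|(X_s)\,\frac{dk}k.\end{aligned}$$
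By Cauchy–Schwarz and $\tau\le\mu/N$, the first line contributes at most $C\sqrt{KS/N}$ to $\Theta$. Put $F_k=\int_Jw\sqrt{kr}\,p_{2kr}(X_s,\cdot)\,ds$. Then
$$\Theta\le C\sqrt{KS/N}+C_{AN/K}\|F_K\|_2+C\int_{K_0}^K\|F_k\|_2\,\frac{dk}k.$$
By (2.3) and Cauchy–Schwarz,
$$\mathbb E\|F_k\|_2^2\le\Big(\int_Jw\sqrt{kr}\Big)^2+C\int_Jw^2(kr)^{2-d/2}\le(km+Ck^{2-d/2})S.$$

*Step 5: conclusion.* Insert these bounds and (6.3) into (6.4). Using $m\to0$ and (6.1),
$$\limsup_{t\to\infty}\Big(\frac{\mathbb EW_2^2(\sigma_w,\mu)}{S_x}\Big)^{1/2}\le\sqrt{\gamma_d}+C\sqrt{\frac{K_0}A+\frac{K_0C_{AN}}T}+CK_0^{1-d/4}+C\sqrt{\frac KN}+C_{AN/K}K^{1-d/4}.$$
Take limits in this order: $T\to\infty$; then $K,N\to\infty$ with $K/N$ fixed; then $K/N\to0$; then $A\to\infty$; finally $K_0\to\infty$. All error terms vanish, which proves (v). ∎

## 7. Proof of cases (ii)–(iv)

Keep $r$ as in Section 5 when $\alpha<1$, and put $r=1/t$ when $\alpha\ge1$. In cases (ii), (iii) and (iv), $\int wr$ is $O(t^{-1/2})$, $O(t^{-1}\log t)$ and $O(t^{-1})$ respectively. So $\int wr=o(\mathsf R(t))$ in each case. Write $f_k=f_{w,kr}$.

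**Lemma 10.** *There is $C_0$ such that, with $K=(\log t)^{C_0}$ and $t$ large,*
$$\mathbb P\big(\|f_K-1\|_\infty>2/\log t\big)\le t^Ce^{-c\log^2t}.$$

*Proof.* We first show that
$$\eta:=\sup_u\int_u^tw(v)\big(v-u+Kr(v)\big)^{-d/2}dv\le CK^{-c}.$$
For $\alpha\ge1$ this follows from $w\le\alpha/t$. For $\alpha<1$, (5.1) reduces it to bounding
$$\int_u^\infty v^{\alpha-1}\big(v-u+K(v\vee1)^{-(1-\alpha)\theta}\big)^{-d/2}dv.$$
The range $v\le2$ gives $O(K^{-d/2})$. The range $2\le v\le2u$ gives $O(K^{1-d/2})$. On the remaining range the bracket is at least $c\,v^{1-b}(Kv^{-\theta})^b$ for $b\in(0,1)$. For small $b$ this gives $O(K^{-bd/2})$. Choose $C_0$ so that $\eta\le(\log t)^{-6}$ for large $t$.

Fix $y\in M$. Put
$$g(v,z)=w(v)\big(p_{Kr(v)}(z,y)-1\big),\qquad U(u,z)=\int_u^tP_{v-u}g(v,\cdot)(z)\,dv.$$
By (H1), $|U|\le C\eta$. The process $\mathcal M_u=\int_0^ug(v,X_v)\,dv+U(u,X_u)$ is a bounded continuous martingale, with $|\mathcal M_0|\le C\eta$ and $\mathcal M_t=f_K(y)-1$.

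Let $\varsigma\le t$ be a stopping time. The conditional variance of $\int_\varsigma^tg(v,X_v)\,dv$ is at most its conditional second moment. Since $|g|\le g+2w$,
$$\mathbb E[(\mathcal M_t-\mathcal M_\varsigma)^2\mid\mathcal F_\varsigma]\le2\,\mathbb E\Big[\int_\varsigma^t(gU)(u,X_u)\,du\Bigm|\mathcal F_\varsigma\Big]\le C\eta(C\eta+2).$$
So $\mathcal M$ has BMO norm at most $C\sqrt\eta$. The John–Nirenberg inequality [K, Theorem 2.1] gives
$$\mathbb E\exp\big(c|\mathcal M_t-\mathcal M_0|/\sqrt\eta\big)\le2.$$
Hence $\mathbb P\big(|f_K(y)-1|>1/\log t\big)\le2e^{-c\log^2t}$.

By (H3) and $r\ge ct^{-2}$, the function $f_K$ is $t^C$-Lipschitz. A union bound over a net of polynomial size finishes the proof. ∎

The next lemma is a form of the linearization in [AST].

**Lemma 11.** *If $f$ is a probability density with $\|f-1\|_\infty\le\delta\le\frac12$, then*
$$\big|W_2(f\mu,\mu)-\|f-1\|_{-1}\big|\le C\sqrt\delta\,\|f-1\|_{-1}.$$

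*Proof.* Write $W=W_2(f\mu,\mu)$ and $D=\|f-1\|_{-1}$. By (2.1), $W\le(1-\delta)^{-1/2}D$.

For the converse, let $\phi=(-L)^{-1}(f-1)$. Then $\|\nabla\phi\|_2=D$, and elliptic regularity gives $\|\nabla\phi\|_\infty\le C\delta$. Let $(y_s)_{s\in[0,1]}$ be the random geodesic of the optimal transport from $\mu$ to $f\mu$. Let $l$ be its length and $q_s$ the density of $y_s$.

Since $\mathrm{Ric}-\nabla^2V$ is bounded below, the Jacobian inequality [V, Chapters 14 and 19] gives $q_s(y_s)\le f(y_1)^se^{Cl^2}$ a.s. So the law of $y_s$, restricted to the event $\{l^2\le\delta\}$, has density at most $1+C\delta$. Splitting according to this event,
$$D^2=\mathbb E[\phi(y_1)-\phi(y_0)]\le\int_0^1\mathbb E\big[l\,|\nabla\phi|(y_s)\big]ds\le(1+C\delta)DW+C\sqrt\delta\,W^2.$$
Since $W\le2D$, this gives $D\le(1+C\sqrt\delta)W$. ∎

**Lemma 12.** *Uniformly in $x$ and in $1\le k\le K$,*
$$\mathcal E_k:=\mathbb E\|f_k-1\|_{-1}^2\sim\mathsf L(x)\mathsf R(t).$$

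*Proof.* By (2.4), $\mathcal E_k=2\int_0^tw(u)Y(u)\,du$, where
$$Y(u)=\int_u^tw(v)\,P_uh_{v-u+kr(u)+kr(v)}(x)\,dv .$$
We use (2.2) throughout.

*Case (ii).* Here $s_*=t^{-1/5}$, and $w(u)Y(u)\le Ct^{-1/2}\min\{u^{-1},u^{-3/2}\}$. With (I), this shows that $u\notin[s_*,1]$ contributes $O(t^{-1/2})$.

For $u=t^y$ with $-\frac15<y<0$, both $u$ and $kr(u)/u$ tend to $0$. Substituting $v=uz$ and using dominated convergence,
$$t^{1/2}u\,w(u)Y(u)\to\frac1{16}\cdot\frac{e^{-V(x)}}{4\pi^{3/2}}\int_1^\infty z^{-3/4}(z-1)^{-1/2}dz=\frac{\Gamma(1/4)\,e^{-V(x)}}{64\pi\,\Gamma(3/4)}.$$
Dominated convergence in $y$ multiplies this by $2\cdot\frac15$, which gives the stated constant.

*Case (iii).* Here $s_*=t^{-1/3}$ and $w(u)^2=1/(4tu)$. By (I), the range $u\le s_*$ contributes $O(1/t)$. For $u\ge s_*$ we have $r=w$ and $Y(u)\le Cw(u)\log t$.

Let $u=t^y$ with $y\in(-\frac13,1)\setminus\{0\}$. For small $\delta>0$, the range $v-u\ge\delta(u\wedge1)$ contributes at most $C_\delta w(u)$ to $Y(u)$. On the rest of the range, $w(v)/w(u)$ and $16\pi^2e^Vah_a$ are as close to 1 as we wish when $\delta$ is small. Here $a$ denotes the subscript of $h$. Since $\log k=o(\log t)$,
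$$Y(u)\sim\frac{w(u)\,P_ue^{-V}(x)}{16\pi^2}\,\log\frac{u\wedge1}{r(u)}.\tag{7.1}$$
The logarithm is asymptotic to $\big(\min\{y,0\}+\frac{1+y}2\big)\log t$. Also $P_ue^{-V}(x)$ tends to $e^{-V(x)}$ for $y<0$ and to $\operatorname{vol}M$ for $y>0$. Dominated convergence gives
$$\frac{t\,\mathcal E_k}{\log^2t}\to\frac1{32\pi^2}\Big(e^{-V(x)}\int_{-1/3}^0\frac{1+3y}2\,dy+\operatorname{vol}M\int_0^1\frac{1+y}2\,dy\Big)=\frac{e^{-V(x)}+9\operatorname{vol}M}{384\pi^2}.$$

*Case (iv).* Here $r\ge c/t$. By $2w(u)w(v)\le w(u)^2+w(v)^2$, the range $u\le1$ contributes $O(t^{-2\alpha}\log t)$.

For $u\ge1$ we have $w(v)\le w(u)(1+v-u)^\alpha$, so $Y(u)\le Cw(u)\log t$. For $u=ty$ with $0<y<1$, the argument for (7.1) applies, with $r(u)\asymp1/t$. Dominated convergence gives
$$\frac{t\,\mathcal E_k}{\log t}\to\frac{\operatorname{vol}M}{8\pi^2}\int_0^1\alpha^2y^{2\alpha-2}dy=\frac{\alpha^2}{2\alpha-1}\,\frac{\operatorname{vol}M}{8\pi^2}.\qquad∎$$

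*End of the proof.* The computation behind (2.4) also gives $\mathbb E\langle f_1-1,f_K-1\rangle_{-1}$. The subscripts of $h$ are now $v-u+r(u)+Kr(v)$ and $v-u+Kr(u)+r(v)$. Since $h_a$ decreases in $a$, this expectation is at least $\mathcal E_K$. By Lemma 12,
$$\mathbb E\|f_1-f_K\|_{-1}^2\le\mathcal E_1-\mathcal E_K=o(\mathsf R(t)).$$

On the event $\{\|f_K-1\|_\infty\le2/\log t\}$, the bounds (2.3) and (2.1) and Lemma 11 give
$$\big|W_2(\sigma_w,\mu)-\|f_K-1\|_{-1}\big|\le C\Big(\int wr\Big)^{1/2}+C\|f_1-f_K\|_{-1}+o(1)\,\|f_K-1\|_{-1}.$$
The right side has mean square $o(\mathsf R(t))$. Off this event the left side is at most $t^C$, so its contribution is negligible by Lemma 10. Hence
$$\mathbb EW_2^2(\mu_t^{(\alpha)},\mu)\sim\mathcal E_K\sim\mathsf L(x)\mathsf R(t).$$
This completes the proof of Theorem 1. ∎
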